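\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\Ac}{\mathcal A}\newcommand{\Hc}{\mathcal H}\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}\newcommand{\Nc}{\mathcal N}
\newcommand{\nr}[1]{\Vert #1\Vert}\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\divg}{\operatorname{div}}\newcommand{\eps}{\varepsilon}
\newcommand{\step}{\par\smallskip\noindent$\bullet$\quad}

\begin{document}
\title{Optimal local energy decay for the damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of local energy decay for the damped wave equation on $\R^d$, $d\ge2$, under the geometric control condition. The metric is flat up to a symbol of order $-\rho$ and the absorption index is a symbol of order $-1-\rho$. Between the energy spaces with weights $\jp x^{\delta}$ and $\jp x^{-\delta}$, the propagator is $O(t^{-\min(\delta,d)})$ if $d$ is even and $O(t^{-\min(\delta,d+\rho)})$ if $d$ is odd. This holds for all $\delta\ge0$ and $\rho>0$, and the exponents are optimal. We also compute the leading term of the solution for large times.
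\end{abstract}
\maketitle

\section{Introduction and statements of the results}

Let $d\ge2$. This paper deals with the large time behavior of the solutions of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u+Pu+a(x)\partial_tu=0&\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\qquad P=-\frac1w\divg(wG\nabla).
\end{equation}
The coefficients are smooth and real, $w>0$, $a\ge0$, and the matrix $G$ is symmetric and positive definite. We assume that for some $\rho>0$ and all $\alpha\in\N^d$
\begin{equation}\label{hyp}
|\partial^\alpha(w-1)|+|\partial^\alpha(G-I)|+\jp x|\partial^\alpha a|\le C_\alpha\jp x^{-\rho-|\alpha|},
\end{equation}
where $\jp x=(1+|x|^2)^{1/2}$. This covers Laplace--Beltrami operators ($w=(\det G)^{-1/2}$) and operators in divergence form ($w=1$). The energy $\int(G\nabla u\cdot\nabla\bar u+|\partial_tu|^2)w\,dx$ is non-increasing, and we ask how fast it leaves bounded regions.

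Uniform decay fails if an undamped ray is trapped (see \cite{Ral}). So we assume the geometric control condition. Let $(X(t),\Xi(t))$ be the Hamiltonian flow of $G(x)\xi\cdot\xi$ on $\{G\xi\cdot\xi=1\}$. The condition is
\begin{equation}\label{gcc}
\sup_{t\in\R}|X(t)|<\infty\quad\Longrightarrow\quad a(X(t))>0\ \text{ for some }t\in\R.
\end{equation}

For $a=0$, decay at the rate $t^{-d+\eps}$ was proved by Bony and H\"afner \cite{BH12} (see also \cite{Bou}). Bouclet and Burq \cite{BB} removed the $\eps$, with weights of order $\delta>d+1$. They asked whether the decay is fast in odd dimensions. For odd $d$, the rate $t^{-\mu}$ had been obtained in \cite{BH13} when $\rho>\mu+2$ ($\rho>\mu+1$ if $d=3$). More is known for $d=3$, on more general space-times and with a loss of derivatives. There one has $u=O(t^{-2-\rho})$ locally, for integer $\rho$ and a radial leading part \cite{Tat,Mor}, and the same bound up to $t^\eps$ for non-integer $\rho>1$ \cite{MW}. Leading terms have been computed by Hintz \cite{Hin} and, in all odd dimensions, by Luk and Oh \cite{LO}, under stronger assumptions on the coefficients at infinity.

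The damped equation was studied for $d\ge3$ by Bouclet and Royer \cite{BR}. Royer \cite{Roy} then proved the rate $t^{-d+\eps}$ in the weighted energy spaces, for $\delta>d+\frac12$. The closest earlier work is that of Fahs and Royer \cite{FR}, who compare $u$ with a free wave.\footnote{The description of \cite{FR} is from memory. No proof below depends on it.} For $d\ge3$ and weights of order larger than $d$, they reach the free rate in even dimensions, and improve on it by a factor $t^{-\rho_1}$, for any $\rho_1<\min(\rho,1)$, in odd dimensions.

\medskip
For $V=(u,v)$ we set $|V|^2=|\nabla u|^2+|v|^2$. Let $\Hc^\delta$ be the space of pairs $V$, with $u\in H^1_{\rm loc}$ taken modulo constants, such that $\nr V_{\Hc^\delta}=\nr{\jp x^\delta|V|}_{L^2}$ is finite. For $\delta\geq0$ it contains $\Dc=C_0^\infty\times C_0^\infty$ as a dense subspace. We write $\Hc=\Hc^0$, $\nr V=\nr V_\Hc$ and $\nr V_R=\nr{\,|V|\,}_{L^2(B_R)}$, where $B_R=\{|x|\le R\}$. The operator
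\[
\Ac(u,v)=(v,-Pu-av),\qquad D(\Ac)=\{(u,v)\in\Hc:\ v\in H^1,\ Pu\in L^2\},
\]
generates a semigroup $U(t)$ of contractions for the energy, and $U(t)(u_0,u_1)=(u(t),\partial_tu(t))$. Up to the map $(u,v)\mapsto(u,iv)$, this is the semigroup of \cite{Roy}. We set
\[
\gamma=d\quad\text{if $d$ is even},\qquad \gamma=d+\rho\quad\text{if $d$ is odd}.
\]
Our main result is the following.

\begin{theorem}[Local energy decay]\label{th-main}
Assume \eqref{hyp} and \eqref{gcc}. For every $\delta\ge0$ there exists $C\ge0$ such that for $F\in\Hc^\delta$ and $t\ge0$
\[
\nr{U(t)F}_{\Hc^{-\delta}}\le C\jp t^{-\min(\delta,\gamma)}\nr F_{\Hc^\delta}.
\]
\end{theorem}

There is no loss in the rate or in the weight, even at $\delta=\gamma$. There is no upper bound on $\rho$, and $d=2$ is allowed. For the weights and for odd dimensions the result is, to our knowledge, new even when $a=0$. It cannot be improved:

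\begin{theorem}[Optimality]\label{th-opt}
Let $\delta\ge0$ and let $\mathsf E_\delta(t)$ be the norm of $U(t):\Hc^\delta\to\Hc^{-\delta}$.
\begin{enumerate}[(i)]
\item Under \eqref{hyp} and \eqref{gcc} we always have $\mathsf E_\delta(t)\gtrsim\jp t^{-\delta}$. If $d$ is even, we always have $\mathsf E_\delta(t)\asymp\jp t^{-\min(\delta,d)}$.
\item Let $d$ be odd and $\rho>0$. There are non-trapping examples satisfying \eqref{hyp} with $\limsup_{t\to\infty}t^{d+\rho}\mathsf E_\delta(t)>0$. One can take $P=-\Delta$, or $a=0$ and $P$ a Laplace--Beltrami operator, or $a=0$ and $w=1$. Except for finitely many values of $\rho$, they can be chosen so that $\mathsf E_\delta(t)\asymp\jp t^{-\min(\delta,d+\rho)}$.
\end{enumerate}
\end{theorem}

In particular, the answer to the question of \cite{BB} is negative in every odd dimension. Theorem \ref{th-main} follows from an estimate which separates the two sources of decay.

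\begin{theorem}[Estimate between two balls]\label{th-balls}
Assume \eqref{hyp} and \eqref{gcc}, and let $j,N\in\N$. There exists $C\ge0$ such that for $R,R'\ge1$, $t>0$ and $F\in\Dc$ supported in $B_{R'}$
\[
\nr{\partial_t^jU(t)F}_R\le C\Big(\frac{R+R'}t\Big)^N\nr{\Ac^jF}+C\,\frac{(RR')^{d/2}}{t^{\gamma+j}}\nr F.
\]
\end{theorem}

The lower bounds come from the leading term of the solution. Let $E(t,x)$ be the forward fundamental solution of $\square=\partial_t^2-\Delta$. For even $d$ we set $\Theta(t)=E(t,0)=c_dt^{1-d}$, where $c_d\ne0$. For odd $d$ and $t>2$ we set
\begin{equation}\label{Theta}
\Theta(t)=-\int_{|x|\ge1}\Big((w-1)\,\partial_t^2(E*E)+wa\,\partial_t(E*E)+(wG\hat x\cdot\hat x-1)\,\partial_rE*\partial_rE\Big)dx,
\end{equation}
where $r=|x|$, $\hat x=x/r$ and $*$ is the convolution in time. We will see that $\Theta(t)=O(t^{1-d-\rho})$, and that it only involves the means $\kappa_1,\kappa_2,\kappa_3$ of $w-1$, $wG\hat x\cdot\hat x-1$ and $rwa$ on the spheres of radius close to $t/2$. For example, if $d=3$,
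\[
\Theta(t)=-\frac1{32\pi}\Big(\kappa_1''+\kappa_2''+\frac4r\kappa_2'+2\Big(\frac{\kappa_3}r\Big)'\Big)\Big|_{r=t/2}.
\]

\begin{theorem}[Asymptotic profile]\label{th-profile}
Assume \eqref{hyp} and \eqref{gcc}. Let $(u_0,u_1)\in\Dc$ and $m=\int(u_1+au_0)w\,dx$. For $R\ge1$ and $j\in\{0,1\}$, the solution of \eqref{wave} satisfies
\[
\nr{\partial_t^ju(t)-m\,\Theta^{(j)}(t)}_{L^2(B_R)}=o(t^{1-\gamma-j}),\qquad t\to+\infty.
\]
\end{theorem}

We do not give a rate for this remainder. In even dimensions the comparison with a free wave in \cite{FR} does give one.

\medskip
Unlike \cite{BB,BR,Roy}, we do not estimate derivatives of the resolvent. We commute the equation with the scaling vector field, cut off near the ball where the data live and where the wave is observed. Each commutation gains a small power of (radius)/(time). This needs only a weak integrated decay estimate, and works for every $\rho>0$. An elliptic estimate, used once for the observation and once for the data, then gives $t^{-d}$. In odd dimensions we switch on the perturbation one dyadic shell at a time, and show that the shell of radius $\lambda$ contributes $\lambda^{-d-\rho}(\lambda/t)^N$.

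Several ingredients are borrowed. Scaling and integrated decay are combined in \cite{Tat,MTT}, and the iterated commutators are a time-dependent version of those of \cite{JMP}. Lemma \ref{lem-ell} is a Campanato iteration, as in the large scale estimates of \cite{AL}. Proposition \ref{prop-res} uses a Morawetz multiplier and the contradiction argument of \cite{Leb,Bur}; for related estimates see \cite{BR,Kof}. Lemma \ref{lem-exp} is the argument of Morawetz \cite{Mw}. That tails in odd dimensions come from the first order interaction with the far field is the mechanism of \cite{Hin,LO}.

Section \ref{sec-ell} contains the elliptic estimates and Section \ref{sec-res} the integrated decay. The vector field argument is in Section \ref{sec-scal}. Theorems \ref{th-balls} and \ref{th-main} are proved in Section \ref{sec-decay}, and Theorems \ref{th-profile} and \ref{th-opt} in Section \ref{sec-prof}.

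\section{Elliptic estimates at large scales}\label{sec-ell}

From now on \eqref{hyp} and \eqref{gcc} hold, and $\sigma=\min(\rho,\frac17)$. Sums over radii are dyadic. We set $K=wG$ and $b=wa$, so that \eqref{wave} reads $\Lc u=0$ with
\[
\Lc=w\partial_t^2+b\partial_t-\divg K\nabla.
\]
Fix $\chi\in C_0^\infty(\R^d,[0,1])$, equal to $1$ on $B_1$ and supported in $B_2$. For $\lambda\in[1,\infty]$ we define the truncated coefficients
\[
(w_\lambda,K_\lambda,b_\lambda)=\chi(x/\lambda)\,(w,K,b)+(1-\chi(x/\lambda))\,(1,I,0),
\]
and the corresponding operators $\Lc_\lambda$, $\Ac_\lambda$, $U_\lambda(t)$. The original problem is $\lambda=\infty$. These coefficients satisfy \eqref{hyp} uniformly in $\lambda$. \emph{All constants below are independent of $\lambda$}, and we drop the index when only one value of $\lambda$ is involved.

The energy norm is equivalent to $\nr\cdot$, so $\nr{U(t)}\lesssim1$. The semigroup preserves $\Dc$, and supports spread at speed at most $c_0$, for some $c_0\ge1$. For the energy inner product we have $U(t)^*=JU(t)J$, where $J(u,v)=(u,-v)$. We write
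\[
[F]_{n,\ell}=\sum_{j=0}^n\nr{(\ell\Ac)^jF}.
\]

The first lemma says that a state which varies on the time scale $\ell$ cannot concentrate in smaller balls. It is a local statement, in which $\Ac$ acts as a differential operator.

\begin{lemma}\label{lem-ell}
Let $k\in\{0,\dots,d\}$ and $1\le R\le\ell$. Then
\[
\nr V_R\lesssim(R/\ell)^{k/2}\sum_{j=0}^k\nr{(\ell\Ac)^jV}_\ell.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $V=(u,v)$, $s=k/2\in[\frac12,\frac d2]$, and let $\mathsf N$ be the sum on the right. We may assume that $R$ is one of the radii $r=2^{-i}\ell\ge1$. For functions, $\nr\cdot_r$ is the norm of $L^2(B_r)$. The induction hypothesis for $\Ac V$ gives
\begin{equation}\label{ell1}
r\nr{\Ac V}_r\lesssim(r/\ell)^{s+1/2}\mathsf N.
\end{equation}
A harmonic function on $B_r$ satisfies $\nr h_R\le(R/r)^{d/2}\nr h_r$. Suppose that for each $r$ we are given a harmonic $h_r$ on $B_r$. Writing $f=(f-h_R)+\sum_{R\le r<\ell}(h_r-h_{2r})+h_\ell$, we get
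\begin{equation}\label{ell2}
R^{-s}\nr f_R\lesssim\ell^{-s}\nr f_\ell+\sum_{R\le r\le\ell}r^{-s}\nr{f-h_r}_r.
\end{equation}

\step Take $f=v$ and let $h_r$ be its mean on $B_r$. By the Poincar\'e inequality, $\nr{v-h_r}_r\lesssim r\nr{\Ac V}_r$. Hence $\nr v_R\lesssim(R/\ell)^s\mathsf N$ for all $R$. Since $\sigma<s$, summing over dyadic annuli gives $\nr{\jp x^{-\sigma}v}_r\lesssim r^{-\sigma}(r/\ell)^s\mathsf N$.

\step Take $f=\nabla u$ and $h_r=\nabla u_r$, where $u_r$ is harmonic and $\varphi=u-u_r\in H_0^1(B_r)$. Then $\nr{h_r}_r\le\nr{\nabla u}_r$, so $\nr{\jp x^{-\sigma}h_r}_r\lesssim r^{-\sigma}\nr{\nabla u}_r$. Since $\divg K\nabla u=w(\Ac V)_2+bv$, we have
\[
\int_{B_r}K\nabla\varphi\cdot\nabla\bar\varphi=-\int_{B_r}\big(w(\Ac V)_2+bv\big)\bar\varphi-\int_{B_r}(K-I)h_r\cdot\nabla\bar\varphi.
\]
The weighted Hardy inequality, valid for $d\ge2$, gives
\[
\nr{\jp x^{-1}\varphi}_r\le\nr{|x|^{\sigma/2-1}\varphi}_r\lesssim\nr{|x|^{\sigma/2}\nabla\varphi}_r\le r^{\sigma/2}\nr{\nabla\varphi}_r.
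\]
With \eqref{ell1} and the first step we obtain
\[
\nr{\nabla u-h_r}_r\lesssim r^{-\sigma}\nr{\nabla u}_r+\big((r/\ell)^{1/2}+r^{-\sigma/2}\big)(r/\ell)^s\mathsf N.
\]
By \eqref{ell2}, $\mu(r)=r^{-s}\nr{\nabla u}_r$ satisfies $\mu(R)\lesssim\ell^{-s}\mathsf N+\sum_{R\le r\le\ell}r^{-\sigma}\mu(r)$. We take the maximum over $R\ge R_0$, with $R_0$ so large that the sum is absorbed. This proves the lemma for $R\ge R_0$. The case $R\le R_0$ follows because $\nr V_R$ increases with $R$.
\end{proof}

For $\psi\in L^1(\R_+)$ and $\ell\ge1$ we introduce the time average
\[
\Phi_\ell(\psi)=\int_0^\infty\psi(s)U(\ell s)\,ds.
\]

\begin{lemma}\label{lem-av}
Let $\psi\in C_0^\infty(]0,\infty[)$, $n\in\N$ and $1\le R\le\ell$. Then
\[
\nr{\Phi_\ell(\psi)F}_R\lesssim(R/\ell)^{d/2}\nr F.
\]
If $F$ is supported in $B_R$, then $[\Phi_\ell(\psi)F]_{n,\ell}\lesssim(R/\ell)^{d/2}\nr F$.
\end{lemma}

\begin{proof}
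We have $\ell\Ac\,\Phi_\ell(\psi)=-\Phi_\ell(\psi')$, so the first estimate follows from Lemma \ref{lem-ell}. If $F$ is supported in $B_R$, then for all $V\in\Hc$
\[
|\langle\Phi_\ell(\psi)F,V\rangle|=|\langle F,J\Phi_\ell(\bar\psi)JV\rangle|\lesssim\nr F\,\nr{\Phi_\ell(\bar\psi)JV}_R\lesssim(R/\ell)^{d/2}\nr F\nr V.
\]
We apply this to $\psi,\psi',\dots,\psi^{(n)}$.
\end{proof}

\section{Uniform stationary estimates and integrated decay}\label{sec-res}

We use two known facts here. First, $P$ has no positive eigenvalue in $L^2$ (\cite{KT}; see \cite{BB} for this setting). Second, let $h_n\to0$, let $v_n$ and $h_n\nabla v_n$ be bounded in $L^2_{\rm loc}$, and assume that
\[
(h_n^2P-1)v_n=h_n\big(g_n+w^{-1}h_n\divg g_n'\big),\qquad g_n,g_n'\to0\ \text{ in }L^2_{\rm loc}.
\]
Then a subsequence has a semiclassical measure which is carried by $\{G\xi\cdot\xi=1\}$, is invariant by the flow, and projects to the limit of $|v_n|^2w\,dx$ (see \cite[Chapter 5]{Zw} and \cite{Bur}).

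\begin{proposition}\label{prop-res}
There exists $\lambda_0\in[1,\infty[$ such that for $\lambda\in[\lambda_0,\infty]$, $\tau\in\R$ and $V\in D(\Ac_\lambda)$
\[
\mathsf B(V):=\sup_{M\ge1}M^{-1}\nr V_M^2\lesssim\nr{(\Ac_\lambda-i\tau)V}\,\nr V.
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\tau\ne0$. Let $V=(u,v)$, $p=\nabla u$, $F=(f,g)=(\Ac-i\tau)V$ and $\eps=\nr F\nr V$. By elliptic regularity $p\in H^1$. We have
\begin{equation}\label{syst}
\nabla v=i\tau p+\nabla f,\qquad\divg(Kp)=(i\tau w+b)v+wg,
\end{equation}
and $\int b|v|^2=-\operatorname{Re}\langle F,V\rangle\lesssim\eps$.

\step Let $\zeta$ be real, bounded and Lipschitz. We multiply the second equation by $\zeta\bar v$, integrate by parts, use the first equation and take the imaginary part. This gives
\begin{equation}\label{lagr}
|\tau|\,\Big|\int\zeta\,(Kp\cdot\bar p-w|v|^2)\Big|\lesssim\nr\zeta_\infty\,\eps+\int|\nabla\zeta||V|^2.
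\end{equation}
Now let $Z=x/(M+|x|)$. We multiply the second equation by $Z\cdot\bar p$ and the conjugate of the first by $wvZ$. The terms in $\tau$ cancel in the sum. Integrating the real part, and using $\partial_jp_l=\partial_lp_j$, we get
\[
\operatorname{Re}\int\sum_{j,l}(\partial_jZ_l)(Kp)_j\bar p_l=\frac12\int(\divg Z)(Kp\cdot\bar p-w|v|^2)+O(\eps+I_M),
\]
where
\[
I_M=\int\frac{\jp x^{-\sigma}}{M+|x|}|V|^2\lesssim M^{-\sigma}\mathsf B(V).
\]
The matrix $\nabla Z$ is symmetric and lies between $\zeta_M=M(M+|x|)^{-2}$ and $(M+|x|)^{-1}$. So the left-hand side is at least $\int\zeta_M|p|^2-CI_M$. Both $\zeta=\divg Z$ and $\zeta=\zeta_M$ satisfy $|\zeta|\lesssim1/M$ and $|\nabla\zeta|\lesssim\zeta_M/M$. Applying \eqref{lagr} to these two functions, we find
\[
\int\zeta_M|V|^2\lesssim\eps+I_M+\frac1{|\tau|M}\Big(\eps+\int\zeta_M|V|^2\Big).
\]
Hence there exists $C_0\ge1$ such that
\begin{equation}\label{mora}
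M^{-1}\nr V_M^2\lesssim\eps+I_M\qquad\text{if }M\ge C_0/|\tau|.
\end{equation}

\step We claim that for all $M\ge1$
\begin{equation}\label{allM}
M^{-1}\nr V_M^2\lesssim\eps+(M+|\tau|^{-1})^{-\sigma}\mathsf B(V).
\end{equation}
For $M\ge C_0/|\tau|$ this follows from \eqref{mora}, and for $M\ge\nr V/\nr F$ it is trivial. Otherwise $M<\ell:=\min(C_0/|\tau|,\nr V/\nr F)$. Then Lemma \ref{lem-ell} with $k=1$ gives
\[
M^{-1}\nr V_M^2\lesssim\ell^{-1}\nr V_\ell^2+\ell\nr F^2\le\ell^{-1}\nr V_\ell^2+\eps,
\]
and \eqref{allM} is already known for $\ell$.

\step Suppose that the proposition is false. Then there are $\lambda_n\in[n,\infty]$, $\tau_n\neq0$ and $V_n$ with $\mathsf B(V_n)=1$ and $\eps_n\to0$. Since $\nr{V_n}\ge1$, we have $\nr{F_n}\to0$. By \eqref{allM} there exists $M_0$ such that $|\tau_n|\ge1/M_0$ and $\nr{V_n}_{M_0}\ge1$ for large $n$. Along a subsequence, $|V_n|^2dx$ converges vaguely to a measure $\nu\ne0$ with $\nu(B_M)\le M$ for $M\geq1$.

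The tails of $I_M$ are uniformly small because $\mathsf B(V_n)=1$. So \eqref{mora} gives, for large $M$,
\[
\nu(\{|x|<M\})\lesssim\int\frac{M\jp x^{-\sigma}}{M+|x|}\,d\nu.
\]
This improves any bound $\nu(B_M)\lesssim M^\alpha$, $\alpha\in[0,1]$, to $\nu(B_M)\lesssim M^{\max(\alpha-\sigma/2,0)}$. After finitely many steps we see that $\nu$ is finite.

On any compact set, the coefficients are those of the original problem for large $n$. Assume first that a subsequence of $\tau_n$ has a finite limit $\tau\ne0$. By \eqref{syst}, $(p_n,v_n)$ is bounded in $H^1_{\rm loc}$, so a subsequence converges in $L^2_{\rm loc}$. The limit $(p,v)$ is non-zero and belongs to $L^2$. It satisfies $bv=0$, $\nabla v=i\tau p$ and $Pv=\tau^2v$, which is impossible.

Thus $h_n=1/|\tau_n|\to0$. By \eqref{syst} we have, on compact sets,
\[
(P-\tau_n^2)v_n=-i\tau_n(av_n+g_n)+Pf_n,
\]
where $av_n$, $g_n$ and $\nabla f_n$ tend to $0$ in $L^2_{\rm loc}$. So $v_n$ has an invariant semiclassical measure $\mu$. By \eqref{lagr} its projection is comparable to $\nu$, so $\mu$ is finite and non-zero. Moreover $\int a\,d\mu=0$.

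By \eqref{hyp}, $|X(t)|^2$ is uniformly convex as long as $|X(t)|$ is large. So a trajectory which is unbounded in one time direction tends to infinity in that direction. By the Poincar\'e recurrence theorem, $\mu$-almost every trajectory is therefore bounded. Such a trajectory lies in the support of $\mu$, where $a=0$. This contradicts \eqref{gcc}.
\end{proof}

From now on $\lambda\ge\lambda_0$. Space-time norms are taken over $[0,T]\times\R^d$.

\begin{corollary}\label{cor-int}
Let $M\ge1$ and $T>0$. Let $y\in C_0^\infty([0,T]\times\R^d)$, $Y=(y,\partial_ty)$ and $\Lc y=f_1+b^{1/2}f_2$. Set $\mathsf N=\nr{Y(0)}+\nr{f_1}_{L^1L^2}+\nr{f_2}_{L^2L^2}$. Then
\begin{gather}
\sup_{t\le T}\nr{Y(t)}+\nr{b^{1/2}\partial_ty}_{L^2L^2}\lesssim\mathsf N,\label{ener}\\
\nr{\jp{x/M}^{-\sigma}|Y|}_{L^1L^2}\lesssim M(T/M)^{1-\sigma}\,\mathsf N.\label{integ}
\end{gather}
\end{corollary}

\begin{proof}
The first estimate is the energy inequality. Let $F\in\Dc$, $r\ge1$ and $\zeta\in C_0^\infty(]0,\infty[)$. We apply Proposition \ref{prop-res} to the Fourier transform of $\zeta(t)U(t)F$. By the Plancherel theorem,
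\[
\int|\zeta(t)|^2\nr{U(t)F}_r^2\,dt\lesssim r\nr\zeta_{L^2}\nr{\zeta'}_{L^2}\nr F^2.
\]
Take $\zeta$ supported in $]0,T'[$ and equal to $1$ on $[r,T'-r]$. We get
\[
\int_0^{T'}\nr{U(t)F}_r^2\,dt\lesssim(rT')^{1/2}\nr F^2,
\]
a bound which is trivial if $T'\le4r$.

Let $r\le T$. We split $[0,T]$ into $q=\lfloor(T/r)^{1/3}\rfloor$ intervals of length $T/q$. On such an interval $I=[t_0,t_1]$, the estimate \eqref{ener} gives
\[
\nr{Y(t)-U(t-t_0)Y(t_0)}\lesssim\mathsf N_I:=\nr{f_1}_{L^1(I,L^2)}+\nr{f_2}_{L^2(I,L^2)},
\]
and $\sum_I\mathsf N_I^2\lesssim\mathsf N^2$. Therefore
\[
\int_0^T\nr{Y(t)}_r^2\,dt\lesssim\big(q(rT/q)^{1/2}+T/q\big)\mathsf N^2\lesssim T(r/T)^{1/3}\mathsf N^2.
\]
For $r\ge T$ we use the bound $T\mathsf N^2$. We multiply by $(M/r)^{2\sigma}$ and sum over $r=2^iM$, $i\geq0$. Since $2\sigma<\frac13$, this gives $\nr{\jp{x/M}^{-\sigma}|Y|}_{L^2L^2}^2\lesssim T(M/T)^{2\sigma}\mathsf N^2$. The Cauchy--Schwarz inequality yields \eqref{integ}.
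\end{proof}

\section{Commutators with a truncated scaling vector field}\label{sec-scal}

For finite $\lambda$ we set
\[
D_\lambda(t)=U_{2\lambda}(t)-U_\lambda(t),\qquad Q_\lambda=\Lc_{2\lambda}-\Lc_\lambda.
\]
The coefficients of $Q_\lambda$ are supported in $\{\lambda\le|x|\le4\lambda\}$. If $F$ is supported in $B_{\lambda/2}$ and $t\le\lambda/(2c_0)$, then $D_\lambda(t)F=0$ and $U_\lambda(t)F=U_\infty(t)F$.

\begin{proposition}\label{prop-scal}
Let $n\in\N$, $M\ge1$ and $T>0$. Let $F\in\Dc$ be supported in $B_{M/2}$. Then
\begin{equation}\label{scal1}
\nr{(M\partial_t)^nU_\lambda(T)F}_M\lesssim(M/T)^{n\sigma}[F]_{n,M}.
\end{equation}
If moreover $M\le\lambda<\infty$, then
\begin{equation}\label{scal2}
\nr{(M\partial_t)^nD_\lambda(T)F}_M\lesssim\lambda^{-\rho}(M/T)^{n\sigma-1}[F]_{n+1,M}.
\end{equation}
\end{proposition}

\begin{proof}
Both estimates are trivial if $T\le M/(2c_0)$. So we assume that
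\[
\Lambda:=(T/M)^{1-\sigma}\gtrsim1.
\]
We set $\omega=\jp{x/M}^{-\sigma}$ and
\[
S=t\partial_t+(1-\chi(x/M))\,x\cdot\nabla.
\]

\step For a differential operator $Q$, let $Q^{(0)}=Q$ and $Q^{(i+1)}=[S,Q^{(i)}]+2Q^{(i)}$. Then
\begin{equation}\label{binom}
(S+2)^kQ=\sum_{i=0}^k\binom kiQ^{(i)}S^{k-i}.
\end{equation}
We say that $Q=\sum_{1\le|\alpha|\le2}q_\alpha(x)\partial_{t,x}^\alpha$ is \emph{admissible} if, uniformly in the parameters,
\[
|\partial^\beta q_\alpha(x)|\le C_\beta\,\omega(x)\,|x|^{|\alpha|-2-|\beta|}\qquad\text{for }|x|\ge M\text{ and all }\beta.
\]
If $Q$ is admissible, so is $Q^{(1)}$. The operator $\Lc-\square$ is admissible by \eqref{hyp}. So is $\square^{(1)}$, which vanishes for $|x|\ge2M$. Hence $\Lc^{(i)}$ is admissible for $i\ge1$. On $B_M$ we have $S=t\partial_t$, so for $i\ge1$
\begin{equation}\label{inner}
\Lc^{(i)}=b\partial_t-2^i\divg K\nabla=2^i\Lc-2^iw\partial_t^2+(1-2^i)b\partial_t\qquad\text{on }B_M.
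\end{equation}

\step Let $\Nc(f)$ be the infimum of $\nr{f_1}_{L^1L^2}+\nr{f_2}_{L^2L^2}$ over the decompositions $f=f_1+b^{1/2}f_2$ with $f_2$ supported in $[0,T]\times B_{M/2}$. For $y$ and $Y$ as in Corollary \ref{cor-int}, we set
\[
\nr y_*=\nr{Y(0)}+\Nc(\Lc y).
\]
The corollary holds with $\mathsf N=\nr y_*$. Moreover $\nr{\Lc y}_{L^1L^2(|x|>M/2)}\le\nr y_*$.

We apply the interior elliptic estimate on the balls of radius $M/2$ centered in $\{|x|\ge M\}$. On each of them $|\nabla K|+b\lesssim1/M$, and $\omega$ is comparable to a constant. At each time this gives
\begin{equation}\label{ellext}
\nr{\omega\,\partial_{t,x}^2y}_{L^2(|x|\ge M)}\lesssim\nr{\omega|\partial_tY|}_{L^2}+M^{-1}\nr{\omega|Y|}_{L^2}+\nr{\Lc y}_{L^2(|x|>M/2)}.
\end{equation}
Together with \eqref{integ} for $y$ and $M\partial_ty$, we obtain for every admissible $Q$
\begin{equation}\label{key1}
\nr{Qy}_{L^1L^2(|x|\ge M)}\lesssim\Lambda\big(\nr y_*+\nr{M\partial_ty}_*\big).
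\end{equation}
On $B_M$ we use \eqref{inner}. The $\Nc$-norm of $\mathbf 1_{B_M}\Lc y$ is at most $\nr y_*$. The term $w\partial_t^2y$ is estimated by \eqref{integ}. The term $b\partial_ty$ is estimated by \eqref{ener} on $B_{M/2}$, and by \eqref{integ} on $B_M\setminus B_{M/2}$, where $b\lesssim1/M$. Thus
\begin{equation}\label{key2}
\Nc(\Lc^{(i)}y)\lesssim\Lambda\big(\nr y_*+\nr{M\partial_ty}_*\big),\qquad i\ge1.
\end{equation}

\step Let $y$ solve $\Lc y=f$ with $Y(0)=F_0\in\Dc$ supported in $B_{M/2}$. We assume that $f$ is smooth, compactly supported, and zero near $t=0$. Set
\[
y_{j,k}=(M\partial_t)^jS^ky,\qquad f_{j,k}=(M\partial_t)^j(S+2)^kf.
\]
The coefficients of $\Lc^{(i)}$ do not depend on $t$, so \eqref{binom} gives
\[
\Lc y_{j,k}=f_{j,k}-\sum_{i=1}^k\binom ki\Lc^{(i)}y_{j,k-i}.
\]
For small $t$ we have $S=t\partial_t$ on the support of $y$. So the Cauchy data of $y_{j,k}$ have norm $O(\nr{(M\Ac)^jF_0})$. By \eqref{key2},
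\[
\nr{y_{j,k}}_*\lesssim\nr{(M\Ac)^jF_0}+\nr{f_{j,k}}_{L^1L^2}+\Lambda\sum_{i<k}\big(\nr{y_{j,i}}_*+\nr{y_{j+1,i}}_*\big).
\]
By induction on $k$, we get for $j+k\le n$
\begin{equation}\label{induc}
\nr{y_{j,k}}_*\lesssim\Lambda^k\mathsf N_n,\qquad\mathsf N_n:=[F_0]_{n,M}+\sum_{j'+k'\le n}\Lambda^{-k'}\nr{f_{j',k'}}_{L^1L^2}.
\end{equation}
On $B_M$ we have $t^n\nabla\partial_t^ny=\nabla\prod_{i=0}^{n-1}(S-i)y$ and $t^n\partial_t^{n+1}y=\partial_t\prod_{i=1}^n(S-i)y$. Hence \eqref{ener} and \eqref{induc} give
\begin{equation}\label{concl}
\nr{(M\partial_t)^nY(T)}_M\lesssim(M\Lambda/T)^n\mathsf N_n=(M/T)^{n\sigma}\mathsf N_n.
\end{equation}
With $F_0=F$ and $f=0$, this is \eqref{scal1}.

\step For \eqref{scal2} we may assume $\lambda\le2c_0T$. Let $u$ and $y$ be the first components of $U_\lambda(t)F$ and $D_\lambda(t)F$. Then $\Lc_{2\lambda}y=f:=-Q_\lambda u$, with zero data. The operator $\lambda^\rho(M/\lambda)^\sigma Q_\lambda$ is admissible and vanishes on $B_M$. We use \eqref{binom}, then \eqref{key1}, then \eqref{induc} for $u$ with $n+1$ in place of $n$. For $j+k\le n$ this gives
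\[
\nr{f_{j,k}}_{L^1L^2}\lesssim\lambda^{-\rho}(\lambda/M)^\sigma\Lambda^{k+1}[F]_{n+1,M}\lesssim\lambda^{-\rho}\,\frac TM\,\Lambda^k\,[F]_{n+1,M}.
\]
We conclude by \eqref{concl} applied to $y$.
\end{proof}

\section{Local energy decay in the weighted energy spaces}\label{sec-decay}

Let $j,N,R,R'$ and $F$ be as in Theorem \ref{th-balls}, and set $M=4\max(R,R',\lambda_0)$. The theorem is trivial for $t\le M$. So we may assume $t\ge M$, and then $N>d+\rho+j$. We fix $n$ with $n\sigma\ge N+1$.

\subsection{The rate $t^{-d}$ in all dimensions}

We first decompose $F$ according to time scales. Let $\theta\in C^\infty([0,\infty[)$ be equal to $s^{n-1}/(n-1)!$ near $0$ and supported in $[0,1/(4c_0)[$. The functions
\[
\phi=-\theta^{(n)},\qquad\psi=\theta-2^{1-n}\theta(2\,\cdot)
\]
belong to $C_0^\infty(]0,1/(4c_0)[)$. Integrations by parts give $[\Phi_\ell(\theta)F]_{n,\ell}\lesssim\nr F$ and
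\begin{equation}\label{dec1}
F=(-\ell\Ac)^n\Phi_\ell(\theta)F+\Phi_\ell(\phi)F.
\end{equation}
Comparing the scales $\ell/2$ and $\ell$, we get $\Phi_{\ell/2}(\phi)-\Phi_\ell(\phi)=(-\ell\Ac)^n\Phi_\ell(\psi)$. So for $\ell_1=2^iM$
\begin{equation}\label{dec2}
\Phi_M(\phi)F=\sum_{M<\ell\le\ell_1}(-\ell\Ac)^n\Phi_\ell(\psi)F+\Phi_{\ell_1}(\phi)F.
\end{equation}
For $\ell\ge M$, the three averages of $F$ at scale $\ell$ belong to $\Dc$ and are supported in $B_{\ell/2}$. They are the same for all $\lambda\ge\ell$.

\begin{proposition}\label{prop-d}
Theorem \ref{th-balls} holds for $U_\lambda$ with $d$ in place of $\gamma$, uniformly in $\lambda\in[\lambda_0,\infty]$.
\end{proposition}

\begin{proof}
We use \eqref{dec1} with $\ell=M$, and \eqref{dec2} with $\ell_1\in\,]t/2,t]$. By \eqref{scal1} applied to $\Phi_M(\theta)\Ac^jF$,
\begin{equation}\label{high}
\nr{\partial_t^jU(t)(M\Ac)^n\Phi_M(\theta)F}_R\lesssim(M/t)^N\nr{\Ac^jF}.
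\end{equation}
For the term of scale $\ell$ we apply successively Lemma \ref{lem-ell}, \eqref{scal1} at scale $\ell$, and Lemma \ref{lem-av}:
\begin{equation}\label{mid}
\begin{aligned}
\nr{\partial_t^jU(t)(\ell\Ac)^n\Phi_\ell(\psi)F}_R
&\lesssim\Big(\frac R\ell\Big)^{d/2}\ell^{-j}\sum_{i=0}^d\nr{(\ell\partial_t)^{n+j+i}U(t)\Phi_\ell(\psi)F}_\ell\\
&\lesssim(RR')^{d/2}\ell^{-d-j}(\ell/t)^N\nr F.
\end{aligned}
\end{equation}
The same two lemmas bound the contribution of $\Phi_{\ell_1}(\phi)F$ by $(RR')^{d/2}\ell_1^{-d-j}\nr F$. Since $N>d+j$, the sum over $\ell$ is $O((RR')^{d/2}t^{-d-j}\nr F)$.
\end{proof}

This proves Theorem \ref{th-balls} in even dimensions.

\subsection{Odd dimensions}

In this subsection $d$ is odd.

\begin{lemma}\label{lem-exp}
There exists $c>0$ such that for $\lambda\in[\lambda_0,\infty[$, $r\ge2\lambda$, $t\ge0$ and $F_0\in\Dc$ supported in $B_{3r}$
\[
\nr{U_\lambda(t)F_0}_r\lesssim e^{-ct/r}\nr{F_0}.
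\]
\end{lemma}

\begin{proof}
Let $u$ be the solution with data $F_0$. Let $t_1=kr$ and $t_2=t_1+2r$, with $k>2$ to be chosen. Let $\tilde u$ be equal to $u$ for $t\le t_1$, and to the free wave with the same Cauchy data at $t_1$ for $t\ge t_1$. Then $\square\tilde u$ is supported in $[0,t_1]\times B_r$. By the strong Huygens principle, $\tilde u$ vanishes on $B_r$ for $t\ge t_2$. In particular $\Lc_\lambda\tilde u=0$ for $t\ge t_2$.

Let $F_1$ be the Cauchy data of $u-\tilde u$ at time $t_2$. Then
\[
U_\lambda(t)F_0=U_\lambda(t-t_2)F_1\quad\text{on }B_r,\qquad t\ge t_2.
\]
On $[t_1,t_2]$, the function $\square(u-\tilde u)$ is supported in $B_r$, so $F_1$ is supported in $B_{3r}$. By the local energy inequality for $\tilde u$ and Proposition \ref{prop-d},
\[
\nr{F_1}\le\nr{U_\lambda(t_2)F_0}_{3r}+\nr{U_\lambda(t_1)F_0}_{5r}\le Ck^{-d}\nr{F_0},
\]
where $C$ does not depend on $\lambda$, $r$ or $k$. We fix $k$ such that $Ck^{-d}\le\frac12$, and iterate.
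\end{proof}

\begin{proposition}\label{prop-shell}
For $\lambda=2^iM$, $i\geq0$, and $t>0$ we have
\[
\nr{\partial_t^jD_\lambda(t)\Phi_M(\phi)F}_R\lesssim(RR')^{d/2}\lambda^{-d-\rho-j}(\lambda/t)^N\nr F.
\]
\end{proposition}

\begin{proof}
The left-hand side vanishes unless $\lambda\le2c_0t$. We use \eqref{dec2} with $\ell_1=\lambda$. On $B_\lambda$ the operators $\Lc_\lambda$ and $\Lc_{2\lambda}$ coincide, so there $\Ac$ acts as $\partial_t$ on the differences that we estimate. We may thus argue as in \eqref{mid}, with \eqref{scal2} in place of \eqref{scal1}:
\[
\nr{\partial_t^jD_\lambda(t)(\ell\Ac)^n\Phi_\ell(\psi)F}_R\lesssim\lambda^{-\rho}(RR')^{d/2}\ell^{-d-j}(\ell/t)^N\nr F.
\]
The sum over $\ell\le\lambda$ satisfies the required bound.

It remains to consider $F_\lambda=\Phi_\lambda(\phi)F$. Let $u$ be the first component of $U_\lambda(s)F_\lambda$, and let $\mathsf N=(R'/\lambda)^{d/2}\nr F$. By Lemmas \ref{lem-av} and \ref{lem-exp}, for every $k$
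\[
\nr{(\lambda\partial_s)^kU_\lambda(s)F_\lambda}_{8\lambda}\lesssim e^{-cs/(8\lambda)}\mathsf N.
\]
The interior elliptic estimate on $\{\lambda/2\le|x|\le8\lambda\}$ then gives
\[
\nr{Q_\lambda(\lambda\partial_s)^ku(s)}_{L^2}\lesssim\lambda^{-1-\rho}e^{-cs/(8\lambda)}\mathsf N.
\]
By the Duhamel formula,
\[
(\lambda\partial_t)^kD_\lambda(t)F_\lambda=-\int_0^tU_{2\lambda}(t-s)\big(0,w_{2\lambda}^{-1}Q_\lambda(\lambda\partial_s)^ku(s)\big)\,ds.
\]
Lemma \ref{lem-exp} for $U_{2\lambda}$, with $r=8\lambda$, bounds the energy norm of this on $B_\lambda$ by $C\lambda^{-\rho}(t/\lambda)e^{-ct/(8\lambda)}\mathsf N$. We conclude by Lemma \ref{lem-ell} with $\ell=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-balls} for odd $d$]
By \eqref{dec1} and \eqref{high}, it is enough to consider $F^\flat=\Phi_M(\phi)F$. By finite speed of propagation,
\[
U_\infty(t)F^\flat=U_M(t)F^\flat+\sum_{M\le\lambda\le2c_0t}D_\lambda(t)F^\flat.
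\]
By Lemma \ref{lem-exp}, the first term contributes $O((M/t)^N\nr{\Ac^jF})$. By Proposition \ref{prop-shell}, and since $N>d+\rho+j$, the sum contributes $O((RR')^{d/2}t^{-d-\rho-j}\nr F)$.
\end{proof}

\subsection{Summation of the weights}

\begin{proof}[Proof of Theorem \ref{th-main}]
We may assume $\delta>0$, $t\ge2$ and $F=(u_0,u_1)\in\Dc$ with $\nr F_{\Hc^\delta}=1$. Let $\bar u_R$ be the mean of $u_0$ on the connected set $B_{2R}\setminus B_R$, and let
\[
\Pi_RF=\chi(x/R)\,(u_0-\bar u_R,u_1).
\]
By the Poincar\'e inequality on this set, $\nr{F-\Pi_RF}\lesssim R^{-\delta}$. Taking dyadic differences, we write $F=\sum_{1\le R'\le t}F_{R'}+\tilde F$. Here $F_{R'}\in\Dc$ is supported in $B_{2R'}$, $\nr{F_{R'}}\lesssim R'^{-\delta}$ and $\nr{\tilde F}\lesssim t^{-\delta}$. We also have
\[
\nr V_{\Hc^{-\delta}}\lesssim\sum_{1\le R\le t}R^{-\delta}\nr V_R+t^{-\delta}\nr V.
\]
Theorem \ref{th-balls} with $j=0$ and $N>\delta$ gives
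\[
\nr{U(t)F}_{\Hc^{-\delta}}\lesssim t^{-\delta}+\sum_{1\le R,R'\le t}(RR')^{-\delta}\Big(\frac{R+R'}t\Big)^N+t^{-\gamma}\Big(\sum_{1\le R\le t}R^{d/2-\delta}\Big)^2.
\]
The middle term is $O(t^{-\delta})$. The last one is $O(t^{-\gamma})$ if $\delta>d/2$. Otherwise it is $O(t^{d-\gamma-2\delta}\log^2t)=O(t^{-\delta})$.
\end{proof}

\section{Asymptotic profile and lower bounds}\label{sec-prof}

For $g\in C_0^\infty$, let $W_\lambda(t)g$ be the solution of $\Lc_\lambda u=0$ with data $(0,g)$, extended by $0$ for $t<0$. Let $m(g)=\int gw\,dx$. Since $U(t)^*=JU(t)J$ and the coefficients are real, $W_\lambda(t)$ is symmetric for the bilinear form $\int gg'w_\lambda\,dx$.

\subsection{The scaling limit}

\begin{lemma}\label{lem-lim}
Let $g,g'\in C_0^\infty$ and $\psi\in C_0^\infty(]0,\infty[)$. Let $\ell\to\infty$ and $\lambda=\lambda(\ell)\in[\ell,\infty]$. Set
\[
Z_\ell(x)=\ell^{d-1}\int\psi(s)\,(W_\lambda(\ell s)g)(\ell x)\,ds,\qquad Z(x)=\int\psi(s)E(s,x)\,ds.
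\]
Then $Z_\ell\to m(g)Z$ in $C^\infty(\R^d\setminus0)$, and $\int g'(x)Z_\ell(x/\ell)w\,dx\to m(g)m(g')Z(0)$.
\end{lemma}

\begin{proof}
\step We begin with an observation. Suppose that $Y_\ell$ converges weakly in $L^2$ to a continuous function $Y$, and that
\begin{equation}\label{morrey}
\nr{\nabla Y_\ell}_{L^2(B_r)}\lesssim r^{d/2},\qquad1/\ell\le r\le1.
\end{equation}
Then
\begin{equation}\label{point}
\int g(x)Y_\ell(x/\ell)w\,dx\to m(g)Y(0).
\end{equation}
Indeed, let $g$ be supported in $B_R$. By the Poincar\'e inequality, the integral is $m(g)$ times the mean of $Y_\ell$ on $B_{R/\ell}$, up to $O(1/\ell)$. By the same inequality on dyadic balls, this mean differs by $O(r)$ from the mean on $B_r$. We let $\ell\to\infty$, then $r\to0$.

\step The functions $Z_\ell$ are supported in a fixed ball. By Lemmas \ref{lem-av} and \ref{lem-ell}, they are bounded in $H^1$ and satisfy \eqref{morrey}. We identify their weak limit by duality. Let
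\[
w^\ell=w_\lambda(\ell\,\cdot),\qquad K^\ell=K_\lambda(\ell\,\cdot),\qquad b^\ell=\ell\,b_\lambda(\ell\,\cdot).
\]
Then $w^\ell\to1$ and $K^\ell\to I$ boundedly almost everywhere. Also $b^\ell\lesssim\ell^{-\sigma}|x|^{-1-\sigma}$, so $b^\ell\to0$ in $L^1_{\rm loc}$.

For $h\in C_0^\infty$, the function $y_\ell(s,x)=\ell^{-1}\big(W_\lambda(\ell s)h(\cdot/\ell)\big)(\ell x)$ solves the wave equation with these coefficients and with data $(0,h)$. Its energy is bounded, and $(b^\ell)^{1/2}\partial_sy_\ell$ is bounded in $L^2$. So $b^\ell\partial_sy_\ell\to0$ in $L^1_{\rm loc}$, and $y_\ell$ converges weakly to the free wave with the same data.

The functions $Y_\ell=\int\psi(s)y_\ell(s)\,ds$ satisfy \eqref{morrey} by Lemma \ref{lem-av}. Their weak limit $Y$ is the spatial convolution of $Z$ and $h$, so $Y(0)=\int Zh$. By the symmetry of $W_\lambda$ and \eqref{point},
\[
\int Z_\ell\,h\,w^\ell\,dx=\int g(x)Y_\ell(x/\ell)w\,dx\longrightarrow m(g)\int Zh\,dx.
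\]
Thus $Z_\ell\to m(g)Z$ weakly. Since $Z$ is smooth, the second claim follows from \eqref{point}.

\step Making the dependence on $\psi$ explicit, we have $\divg K^\ell\nabla Z_\ell^\psi=w^\ell Z_\ell^{\psi''}-b^\ell Z_\ell^{\psi'}$. The coefficients are bounded in $C^\infty(\R^d\setminus0)$. By elliptic regularity and induction, so is $Z_\ell^\psi$, uniformly for $\psi$ in bounded subsets of $C_0^\infty(]0,\infty[)$. This gives the first claim.
\end{proof}

\subsection{The leading term}

We first make \eqref{Theta} explicit. For odd $d$ and $x\ne0$ we have the classical formula
\[
E(t,x)=\sum_{i=0}^{(d-3)/2}e_i\,r^{2-d+i}\,\delta_0^{(i)}(t-r),\qquad e_{(d-3)/2}\ne0,
\]
where $\delta_0$ is the Dirac mass. If $\bar f$ denotes the spherical mean of $f$, then for $t>2$
\[
\int_{|x|\ge1}f(x)\,r^{-k}\,\delta_0^{(i)}(t-2r)\,dx=\frac{|\mathbb S^{d-1}|}2\,\partial_t^i\big((t/2)^{d-1-k}\bar f(t/2)\big).
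\]
Expanding $E*E$ and $\partial_rE*\partial_rE$, we find
\begin{equation}\label{poly}
\Theta(t)=t^{1-d}\sum_{i=1}^3\big(p_i(r\partial_r)\kappa_i\big)(t/2),
\end{equation}
where the real polynomials $p_i$ only depend on $d$. Their terms of highest degree come from $e_{(d-3)/2}^2$. We see that $p_1$ and $p_2$ have degree $d-1$ and the same leading coefficient, and that $p_3$ has degree $d-2$. In particular $\Theta^{(j)}(t)=O(t^{1-d-\rho-j})$.

\begin{proof}[Proof of Theorem \ref{th-profile}]
\step Write $W=W_\infty$. We have $u=\partial_tW(t)u_0+W(t)g$, where $g=u_1+au_0$ and $m(g)=m$. By Theorem \ref{th-balls} with $j=1$, both $\partial_t^2W(t)u_0$ and $\nabla\partial_tW(t)g$ are $O(t^{-\gamma-1})$ in $L^2_{\rm loc}$. Fix $g'\in C_0^\infty$ with $m(g')=1$. By the Poincar\'e inequality, the case $j=1$ of the theorem reduces to
\begin{equation}\label{goal}
k(t):=\int(\partial_tW(t)g)\,g'w\,dx=m\,\Theta'(t)+o(t^{-\gamma}).
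\end{equation}
Since $\gamma>1$, Theorem \ref{th-balls} also shows that $W(t)g$ and $u(t)$ tend to the same constant in $L^2_{\rm loc}$. This constant is $0$ by the second claim of Lemma \ref{lem-lim}. So the case $j=0$ follows by integrating the case $j=1$ from $t$ to $+\infty$.

\step Let $d$ be even. By Lemma \ref{lem-lim}, $\ell^dk(\ell\,\cdot)\to m\,\Theta'$ as distributions on $]0,\infty[$. Since $k'(t)=O(t^{-d-1})$, these functions are locally equicontinuous. So they converge at $t=1$, which is \eqref{goal}.

\step Let $d$ be odd. Let $B_R$ contain the supports of $g$ and $g'$. We use the notation of Section \ref{sec-decay} with $R'=R$ and $F=(0,g)$, and constants may now depend on $g$ and $g'$. For $\lambda=2^iM$ we set
\[
k_\lambda(t)=\int\partial_t(W_{2\lambda}-W_\lambda)(t)g\;g'w\,dx,\qquad\Theta_\lambda=-\int E*Q_\lambda E\,dx.
\]
By Lemma \ref{lem-exp}, $k-\sum_\lambda k_\lambda$ decays exponentially. The function $\Theta_\lambda$ is given by \eqref{poly} for the coefficients of $Q_\lambda$. So it is supported in $[2\lambda,8\lambda]$, and $\sum_\lambda\Theta_\lambda=\Theta$ for $t>4M$. Let
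\[
\eps_\lambda(t)=\lambda^{d+\rho}(k_\lambda-m\,\Theta_\lambda')(\lambda t).
\]
This function vanishes for $t\le1/(2c_0)$. Moreover, for any $N$,
\begin{equation}\label{equi}
|\eps_\lambda(t)|+|\eps_\lambda'(t)|\lesssim\jp t^{-N}.
\end{equation}
Indeed, we split $F$ by \eqref{dec1} with $\ell=M$. We estimate the first part by \eqref{scal2} at the fixed scale $M$, and the second by Proposition \ref{prop-shell}.

We now show that $\eps_\lambda\to0$. Let
\[
y(s,x)=\lambda^{d-1}(W_\lambda(\lambda s)g)(\lambda x),\qquad y'(s,x)=\lambda^{d-1}(W_{2\lambda}(\lambda s)g')(\lambda x).
\]
Let $\hat Q_\lambda$ be the operator $\lambda^{2+\rho}Q_\lambda$ written in the variables $(s,x)$. Its coefficients are bounded in $C^\infty$ and supported in $\{1\le|x|\le4\}$. The Duhamel formula, the symmetry of $W_{2\lambda}$ and the homogeneity of $E$ give
\[
\eps_\lambda=-\partial_t\int\big(y'*\hat Q_\lambda y-m\,E*\hat Q_\lambda E\big)\,dx.
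\]
On $\Omega=\{\frac12<|x|<5\}$, the distributions $y$, $y'$ and $E$ vanish for $s\le1/(4c_0)$ when $\lambda$ is large. So Lemma \ref{lem-lim} applies to their convolutions with any $\varphi\in C_0^\infty(\R)$. For each $s$ it gives
\[
(\varphi*y)(s)\to m\,(\varphi*E)(s),\qquad(\varphi*y')(s)\to(\varphi*E)(s)\qquad\text{in }C^\infty(\Omega),
\]
with bounds that are locally uniform in $s$. By dominated convergence, $\varphi*\varphi*\eps_\lambda\to0$ pointwise. We take for $\varphi$ an approximation of the identity. With \eqref{equi}, we deduce that $\eps_\lambda\to0$ locally uniformly.

Finally,
\[
t^{d+\rho}|k(t)-m\,\Theta'(t)|\le o(1)+\sum_{M\le\lambda\le2c_0t}(t/\lambda)^{d+\rho}|\eps_\lambda(t/\lambda)|.
\]
Let $A\geq1$. The terms with $t/\lambda\le A$ are bounded in number, and tend to $0$ as $t\to\infty$. By \eqref{equi}, the other terms add up to $O(A^{d+\rho-N})$. This proves \eqref{goal}.
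\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th-opt}]
\step We first construct a solution which keeps part of its energy forever. Let $g\in C_0^\infty(\{\frac12<|x|<1\})$ with $\nr g_{L^2}=1$, and let $F=(0,\ell^{-d/2}g(\cdot/\ell))$, $\ell\ge1$. By \eqref{hyp} we have $[F]_{2,\ell}\lesssim1$. Theorem \ref{th-balls} gives
\[
\nr{U(t)F}_r\lesssim\min(1,r/t)\quad\text{for }r\ge\ell,\qquad\nr{(\ell\partial_t)^jU(t)F}_\ell\lesssim\min(1,\ell/t)\quad\text{for }j\le2.
\]
By Lemma \ref{lem-ell} with $k=2$, we get $\nr{U(t)F}_r\lesssim(r/\ell)\min(1,\ell/t)$ for $1\le r\le\ell$. Therefore
\[
\int_0^\infty\!\!\int b|\partial_tu|^2\,dx\,dt\lesssim\sum_{r\ge1}r^{-1-\sigma}\min(r,r^2/\ell)\lesssim\ell^{-\sigma}.
\]
For $\ell$ large and fixed, the energy identity gives $\inf_t\nr{U(t)F}>0$. Since $U(t)F$ is supported in $B_{\ell+c_0t}$, we obtain $\mathsf E_\delta(t)\gtrsim\jp t^{-\delta}$.

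Next, Theorem \ref{th-profile} with $m\ne0$ shows that for large $t$
\begin{equation}\label{lower}
\mathsf E_\delta(t)\gtrsim|\Theta'(t)|-o(t^{-\gamma}).
\end{equation}
For even $d$ we have $\Theta'(t)=(1-d)c_dt^{-d}$. With Theorem \ref{th-main}, this proves (i).

\step Let $d$ be odd and $\eta\ge0$. Let $\kappa\ge0$ be smooth, zero for $r\le1$, and equal to $r^{-\rho}(2+\cos(\eta\log r))$ for $r\ge2$. We consider three cases:
\begin{itemize}
\item $P=-\Delta$ and $a=\kappa(|x|)/|x|$;
\item $a=0$ and $P$ is the Laplace--Beltrami operator of the metric $e^{2\eps\kappa}I$, so that $w=e^{d\eps\kappa}$ and $wG=e^{(d-2)\eps\kappa}I$;
\item $a=0$, $w=1$ and $G=(1+\eps\kappa)I$.
\end{itemize}
They all satisfy \eqref{hyp}. For $\eps>0$ small, $|X(t)|^2$ is uniformly convex, so there is no trapping. By \eqref{poly},
\[
\Theta'(t)=t^{-d}\big(p(r\partial_r)\kappa\big)(t/2)+O(t^{-d-2\rho}),
\]
where $p(z)$ is $(z+1-d)$ times $p_3(z)$, $\eps(dp_1+(d-2)p_2)(z)$ or $\eps p_2(z)$, respectively. In each case $p\ne0$, and its roots depend only on $d$. For $r\ge2$,
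\[
p(r\partial_r)\kappa=r^{-\rho}\Big(2p(-\rho)+\operatorname{Re}\big(p(-\rho+i\eta)\,r^{i\eta}\big)\Big).
\]
If $p(-\rho)\ne0$, we take $\eta=0$. Then $t^{d+\rho}\Theta'(t)$ has a non-zero limit. Otherwise we choose $\eta>0$ with $p(-\rho+i\eta)\ne0$, and then $\limsup t^{d+\rho}|\Theta'(t)|>0$. Statement (ii) now follows from \eqref{lower}, statement (i) and Theorem \ref{th-main}.
\end{proof}

\end{document}
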